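\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}[theorem]{Definition}

\DeclareMathOperator{\spfl}{sf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\du}{\partial_u}

\title{Spectral flow, index and short paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Azzali and Wahl that the spectral flow of a path $(D_u)$ of selfadjoint operators affiliated to a semifinite von Neumann algebra is the index of $\du+D_u$. After finitely many invertible operators have been added, an explicit unitary turns $\du+D_u$ into a small perturbation of an operator with constant coefficients, up to a bounded term. This yields the Breuer-Fredholm property and the index at the same time. We deduce the version with Atiyah-Patodi-Singer boundary conditions, for paths which need not be constant near the endpoints.
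\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The equality between the spectral flow of a path $(D_u)_{u\in[0,1]}$ of selfadjoint operators and the index of $\du+D_u$ goes back to Atiyah, Patodi and Singer \cite{APS3}. For abstract operators with compact resolvents it is due to Robbin and Salamon \cite{RS}; see \cite{Ra} for weaker hypotheses and \cite{DR,FW} for finite intervals. Both sides have a meaning in a semifinite von Neumann algebra, where the index was defined by Breuer \cite{Br} and the spectral flow by Phillips \cite{Ph}. Here the spectrum need not be discrete, so one cannot count eigenvalue crossings.

Azzali and Wahl \cite[Theorem 2.1]{AW} proved the equality in this setting, for continuous paths with common domain, invertible endpoints and resolvents which are compact relative to the trace. They first patch local resolvents to show that the index exists, and prove a cut-and-paste formula for it. With this they pass to relatively compact perturbations, then to bounded operators, then to involutions, and finally to an algebra with finite trace. A later approach, due to Kaad and Lesch \cite{KL} and for merely continuous paths to van den Dungen \cite{Du}, recognizes $\du+D_u$ as a Kasparov product. It applies to Hilbert $C^*$-modules; see \cite{BCDR} for the real case. The proof in \cite{Du} uses a relative index theorem, a deformation to a differentiable path and Bott periodicity. Under trace class and differentiability assumptions there are also proofs by trace formulas, most recently in \cite{FK}.

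In this note we prove the theorem of Azzali and Wahl under its original hypotheses (Theorem \ref{main}), directly from Phillips' definition. We call a path short if it differs from its initial point by a bounded operator and by a symmetric operator of relative norm at most $\frac12$. For a short path the Kato-Rellich theorem and a parametrix with two terms show that the index exists. Short paths with given ends form a convex set, so the index can be computed for a single jump, where the kernel is explicit (Lemma \ref{short}). The main observation is that \emph{every path becomes short} if one adds constant invertible paths, one for each point of a fine subdivision, and conjugates with a path of scalar rotations. The two ends of the new path differ by a shift of the summands, and the relative index of their positive spectral projections is, term by term, the sum which defines the spectral flow. Thus we need neither the patching of resolvents along the path nor a cut-and-paste formula. There is no reduction to bounded operators or to differentiable paths, and no property of the spectral flow is used beyond its definition.

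Several ingredients are known. Lemma \ref{const} is standard, compare \cite[Lemma 2.2]{AW} and \cite[Prop.~3.11]{APS1}. Paths of small variation are treated as perturbations of constant ones in \cite[Lemma 2.3]{AW} and in \cite{Du}, and an explicit index calculation for a pair of involutions is in \cite[\S5]{BCP}. Rotations which exchange two summands underlie Bunke's relative index theorem \cite{Bu}, and concatenations are reduced to direct sums in \cite[Prop.~4.26]{RS}. Summing over a fine subdivision of a homotopy and rotating neighbouring summands is a familiar device for $C^*$-algebras, see for example \cite{Vo}. What appears to be new is to apply this device to $\du+D_u$ before doing any analysis, so that one lemma gives both the existence and the value of the index.

In Section \ref{APS} we deduce the variant \cite[Theorem 2.11]{AW}, which has Atiyah-Patodi-Singer boundary conditions and arbitrary endpoints (Theorem \ref{mainAPS}). The assumption of \cite{AW} that the path be constant near the endpoints turns out to be unnecessary. For the algebra of all bounded operators this was shown by van den Dungen and Ronge \cite{DR}. The result on operators without compact resolvents which Azzali and Wahl obtain in the course of their proof \cite[Prop.~2.9]{AW} is neither used nor reproved here.

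\section{The index on the line}\label{line}

Throughout, $H$ is a separable Hilbert space and $\cN\subset B(H)$ is a von Neumann algebra with a faithful normal semifinite trace $\tau$. We write $K(\cN)$ for the norm closed ideal generated by the projections of finite trace. The algebra $\cM=B(L^2(\R))\otimes\cN$ acts on $L^2(\R,H)$ and has the trace $\Tr\otimes\tau$. Matrix algebras are treated in the same way. All operators on $L^2(\R,H)$ below commute with the unitaries of $\cM'=1\otimes\cN'$. Hence they belong to $\cM$ if they are bounded, and are affiliated to $\cM$ if they are closed.

The dimension of a closed $\cN'$-invariant subspace is the trace of its projection. By polar decomposition it is preserved by bounded bijections which commute with $\cN'$. Here one subspace may lie in $H$ and the other in $L^2(\R,H)$, since $H$ can be identified with $e\otimes H$ for a unit vector $e\in L^2(\R)$.

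Let $W$ be the domain of the operator $D_0$ below, with the graph norm, and let
$$\cW=L^2(\R,W)\cap H^1(\R,H)\ .$$
The elements of $\cW$ are continuous as functions with values in $H$, and $C_c^\infty(\R,W)$ is dense in $\cW$.

\begin{theorem}[Azzali-Wahl]\label{main}
Let $D_u$, $u\in[0,1]$, be selfadjoint operators affiliated to $\cN$, with domain $W$ and resolvents in $K(\cN)$, such that $u\mapsto D_u\in B(W,H)$ is norm continuous. Suppose that $D_0$ and $D_1$ are invertible, and continue the path constantly to $\R$. Then $\du+D_u$ is closed on the domain $\cW$, it is Breuer-Fredholm, and
$$\ind(\du+D_u)=\spfl((D_u)_{u\in[0,1]})\ .$$
\end{theorem}

In particular the operator is the closure of its restriction to $C_c^\infty(\R,W)$. The proof needs two lemmata. Before stating them we recall what the two sides mean.

For projections $P,P'\in\cN$ we put
$$[P:P']=\dim(\Ker P\cap\Ran P')-\dim(\Ran P\cap\Ker P')$$
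whenever both terms are finite. This is the index of $PP':P'H\to PH$. Let $P_u=1_{[0,\infty)}(D_u)$. The path $D_u(1+D_u^2)^{-1/2}$ is norm continuous \cite[Prop.~2.2]{Le}, so Phillips' definition \cite{Ph,BCP} applies, whether or not the endpoints are invertible. It says that
\begin{equation}\label{sf}
\spfl((D_u)_{u\in[0,1]})=\sum_{j=1}^n\,[P_{u_{j-1}}:P_{u_j}]
\end{equation}
for every sufficiently fine subdivision $0=u_0<\dots<u_n=1$.

An element $F\in\cM$ is Breuer-Fredholm if and only if it is invertible modulo $K(\cM)$. Its index $\dim\Ker F-\dim\Ker F^*$ is locally constant in the norm topology and does not change when $F$ is multiplied by an invertible element; see \cite{Br} and \cite[\S3]{CPRS}. A closed densely defined affiliated operator $T$ is Breuer-Fredholm if $F_T=T(1+T^*T)^{-1/2}$ is, and then $\ind T=\ind F_T=\dim\Ker T-\dim\Ker T^*$. If $Q\in\cM$ maps into $\dom T$, then $TQ=F_TX$, where $X=(1+T^*T)^{1/2}Q$ is in $\cM$ by the closed graph theorem. Since $F_T^*=F_{T^*}$, this has the following consequences.
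\begin{itemize}
\item[(a)] If $Q,Q'\in\cM$ map into $\dom T$ and $\dom T^*$ respectively, and if $TQ$ and $T^*Q'$ are invertible modulo $K(\cM)$, then $T$ is Breuer-Fredholm.
\item[(b)] If $T$ is Breuer-Fredholm and $Q\in\cM$ is a bijection onto $\dom T$, then $TQ$ is Breuer-Fredholm with the same index.
\end{itemize}

We begin with constant paths.

\begin{lem}\label{const}
Let $B$ be selfadjoint and invertible, with domain $W$ and $B^{-1}\in K(\cN)$. Put $P_B=1_{[0,\infty)}(B)$.
\begin{enumerate}
\item The operators $\pm\du+B$ with domain $\cW$ are invertible and adjoint to each other, and $\|Bf\|\le\|(\pm\du+B)f\|$ for $f\in\cW$.
\item If $\phi\in L^\infty(\R)$ has compact support, then $\phi(\pm\du+B)^{-1}\in K(\cM)$.
\item If $f\in\cW$ solves $(\du+B)f=0$ on the halfline $u>a$, then $v=f(a)$ lies in $\Ran P_B$, and $f(u)=e^{-|u-a||B|}v$ on this halfline. Conversely, for every $v\in\Ran P_B$ this formula defines a square integrable solution on the open halfline, which tends to $v$ in $H$ as $u\to a$. The same holds for $u<a$, with $\Ker P_B$ in place of $\Ran P_B$.
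\end{enumerate}
\end{lem}

\begin{proof}
The Fourier transform and the spectral theorem turn $\pm\du+B$ into multiplication by $\pm i\xi+\lambda$, where $(\xi,\lambda)\in\R\times\spec B$. Since $|\pm i\xi+\lambda|^2=\xi^2+\lambda^2$ and $0\notin\spec B$, we get (1).

The function $(\pm i\xi+\lambda)^{-1}$ lies in $C_0(\R\times\spec B)$. It is therefore a uniform limit of finite sums of products $g(\xi)h(\lambda)$ with $g,h\in C_c(\R)$. Since $\phi\, g(-i\du)$ is a Hilbert-Schmidt operator on $L^2(\R)$ and $h(B)\in K(\cN)$, their tensor product is in $K(\cM)$. This gives (2).

For (3) let $p_r=1_{[-r,r]}(B)$. As $Bp_r$ is bounded, $p_rf(u)=e^{-(u-a)B}p_rv$. This is square integrable over $u>a$ only if $p_rv\in\Ran P_B$. Now let $r\to\infty$. The converse is clear from the spectral theorem, and the other halfline is obtained by reflection.
\end{proof}

\begin{dfn}
Let $A$ and $B$ both be as in Lemma \ref{const}. A family $(C_u)_{u\in\R}$ with $C_u=A$ for $u<0$ and $C_u=B$ for $u>1$ is a \emph{short path} from $A$ to $B$ if
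$$C_u=A+E_u+V_u\ ,\qquad \|E_uA^{-1}\|\le\tfrac12\qquad(u\in\R)\ ,$$
where $E_u$ is symmetric with domain $W$, and $E_uA^{-1}$ and $V_u$ are bounded, piecewise norm continuous functions from $\R$ to $\cN$.
\end{dfn}

Note that jumps are allowed, and that $V_u$ need be neither small nor selfadjoint.

\begin{lem}\label{short}
For a short path from $A$ to $B$ the operator $T=\du+C_u$ is closed on $\cW$, and its adjoint is $-\du+A+E_u+V_u^*$ with domain $\cW$. Furthermore $T$ is Breuer-Fredholm and $\ind T=[P_A:P_B]$.
\end{lem}

\begin{proof}
Consider on $\cW\oplus\cW$ the sum
$$\begin{pmatrix}0&-\du+A\\ \du+A&0\end{pmatrix}+\begin{pmatrix}0&E_u\\E_u&0\end{pmatrix}+\begin{pmatrix}0&V_u^*\\V_u&0\end{pmatrix}\ .$$
By Lemma \ref{const}(1) the first term is selfadjoint, and the second is symmetric with relative bound at most $\frac12$. The third is bounded and selfadjoint. By the Kato-Rellich theorem \cite[Theorem V.4.3]{Ka} the sum is selfadjoint, which is the first assertion.

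Let $\chi:\R\to[0,1]$ be smooth with $\chi(u)=1$ for $u\le1$ and $\chi(u)=0$ for $u\ge2$, and let $\phi=1_{[0,2]}\chi$. We put $G_A=(\du+A)^{-1}$, $G_B=(\du+B)^{-1}$ and $Q=\chi G_A+(1-\chi)G_B$. Since $\chi(C_u-A)=\phi(E_u+V_u)$ and $(1-\chi)(C_u-B)=0$, we have
$$TQ=1+\phi E_uG_A+V_u\phi G_A+\chi'(G_A-G_B)\ .$$
By Lemma \ref{const} the second term has norm at most $\frac12$, and the last two are in $K(\cM)$. Thus $TQ$ is invertible modulo $K(\cM)$. The same calculation with $-\du$ and $V_u^*$ applies to $T^*$, so $T$ is Breuer-Fredholm by (a).

The short paths from $A$ to $B$ form a convex set, and $TG_A\in\cM$ varies continuously along each segment in this set. By (b) they all give the same index. One of them is the jump
$$C_u=A\ \text{ for }u<0\ ,\qquad C_u=B\ \text{ for }u\ge0\ ,$$
because its values occur in the given path. So we may assume that $C_u$ is this jump.

By Lemma \ref{const}(3) every element of $\Ker T$ has the form
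$$f_v(u)=\begin{cases}e^{u|A|}v\ ,&u\le0\ ,\\ e^{-u|B|}v\ ,&u\ge0\ ,\end{cases}\qquad v\in\Ker P_A\cap\Ran P_B\ .$$
Conversely, take any such $v$ and let $g\in C_c^\infty(\R,W)$. The function $\langle f_v(u),g(u)\rangle$ is continuous and compactly supported, and for $u\ne0$
\begin{equation}\label{weak}
\tfrac{d}{du}\langle f_v(u),g(u)\rangle=-\langle f_v(u),(T^*g)(u)\rangle\ .
\end{equation}
Integration gives $f_v\perp T^*g$. These $g$ form a core for $T^*$, hence $f_v\in(\Ran T^*)^\perp=\Ker T$. Thus $v\mapsto f_v$ is a bounded bijection onto $\Ker T$ commuting with $\cN'$, and
$$\dim\Ker T=\dim(\Ker P_A\cap\Ran P_B)\ .$$
Since $-T^*=\du-C_u$, the same argument for $-A$ and $-B$ shows that $\dim\Ker T^*=\dim(\Ran P_A\cap\Ker P_B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S_u=2P_u-1$ and $\hat D_u=D_u+S_u$. Then $|\hat D_u|=|D_u|+1$, so $\hat D_u$ is as in Lemma \ref{const}, and its positive spectral projection is $P_u$. By continuity and compactness there is $c>0$ which bounds the norms of $D_0^{-1}$ and of all $(D_u+i)^{-1}$ in $B(H,W)$. It also bounds the norms of the $\hat D_u^{-1}$, because $\|\hat D_uw\|\ge\|(D_u+i)w\|$. Choose $n$ so large that \eqref{sf} holds for $u_j=j/n$ and that
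\begin{equation}\label{fine}
\|D_u-D_{u'}\|_{B(W,H)}\le\frac1{4c}\qquad\text{for }|u-u'|\le\frac1n\ .
\end{equation}
On $H^{n+1}$, whose summands we number by $0,\dots,n$, define
$$\Delta_u=D_u\oplus D_{u_1}\oplus\dots\oplus D_{u_n}\ ,\qquad \Sigma=0\oplus S_{u_1}\oplus\dots\oplus S_{u_n}\ .$$
Then $\du+\Delta_u+\Sigma$ is the direct sum of $\du+D_u$ and of the invertible operators $\du+\hat D_{u_j}$.

Let $R_j(u)\in SO(n+1)$ rotate the coordinates $j-1$ and $j$ through an angle which depends smoothly on $u$, vanishes for $u\le u_{j-1}$ and equals $\pi/2$ for $u\ge u_j$. Put $U_u=R_n(u)\cdots R_1(u)$. Being a scalar matrix, $U_u$ is unitary both on $H^{n+1}$ and on $W^{n+1}$, and multiplication by it preserves $\cW^{n+1}$. We have
$$U_u(\du+\Delta_u+\Sigma)U_u^*=\du+C_u\ ,\qquad C_u=U_u(\Delta_u+\Sigma)U_u^*+U_u\dot U_u^*\ .$$
Conjugation by a completed rotation exchanges two neighbouring diagonal entries, so the entry $D_u$ travels from the first place to the last. Hence $C_u=A$ for $u<0$ and $C_u=B$ for $u>1$, where
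$$A=D_0\oplus\hat D_{u_1}\oplus\dots\oplus\hat D_{u_n}\ ,\qquad B=\hat D_{u_1}\oplus\dots\oplus\hat D_{u_n}\oplus D_1\ .$$

We claim that this path is short. Write $C_u=A+E_u+V_u$ with
$$E_u=U_u\Delta_uU_u^*-\Delta_0\ ,\qquad V_u=U_u\Sigma U_u^*-\Sigma+U_u\dot U_u^*\ .$$
Only the bound on $E_uA^{-1}$ requires proof, and only for $u\in[0,1]$. Let $u\in[u_{j-1},u_j]$. The first $j-1$ rotations are complete, and they move the initial entry $D_{u_j}$ of $\Delta_{u_j}$ to the place $j-1$. Now the places $j-1$ and $j$ hold the same operator, so $R_j(u)$ has no effect. The other rotations have not begun. Therefore
$$U_u\Delta_{u_j}U_u^*=D_{u_1}\oplus\dots\oplus D_{u_j}\oplus D_{u_j}\oplus\dots\oplus D_{u_n}\ .$$
We compare this entry by entry with $\Delta_0=D_{u_0}\oplus\dots\oplus D_{u_n}$. By \eqref{fine} each of the two terms in
$$E_u=U_u(\Delta_u-\Delta_{u_j})U_u^*+(U_u\Delta_{u_j}U_u^*-\Delta_0)$$
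has norm at most $\frac1{4c}$ in $B(W^{n+1},H^{n+1})$. Since $A^{-1}$ has norm at most $c$ in $B(H^{n+1},W^{n+1})$, we get $\|E_uA^{-1}\|\le\frac12$, as claimed.

We apply Lemma \ref{short} to the algebra $M_{n+1}(\cN)$, conjugate back and discard the invertible summands. It follows that $\du+D_u$ is closed on $\cW$, that its adjoint is $-\du+D_u$ on $\cW$, and that it is Breuer-Fredholm with index $[P_A:P_B]$. Finally,
\begin{align*}
P_A&=P_{u_0}\oplus P_{u_1}\oplus\dots\oplus P_{u_{n-1}}\oplus P_{u_n}\ ,\\
P_B&=P_{u_1}\oplus P_{u_2}\oplus\dots\oplus P_{u_n}\oplus P_{u_n}\ ,
\end{align*}
so $[P_A:P_B]$ is the sum \eqref{sf}.
\end{proof}

\section{The Atiyah-Patodi-Singer index}\label{APS}

In this section $(D_u)_{u\in[0,1]}$ is as in Theorem \ref{main}, except that $D_0$ and $D_1$ need not be invertible. Let $\rho=1_{[0,1]}$. We regard $L^2([0,1],H)$ as the range of the projection $\rho\in\cM$ and take indices on it with respect to $\rho\cM\rho$.

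Let $L=\du+D_u$ and $L'=-\du+D_u$ be defined on those $f\in L^2([0,1],W)\cap H^1([0,1],H)$ which satisfy
\begin{align*}
f(0)\in\Ker P_0\ ,\quad f(1)\in\Ran P_1\qquad&\text{for }L\ ,\\
f(0)\in\Ran P_0\ ,\quad f(1)\in\Ker P_1\qquad&\text{for }L'\ .
\end{align*}

As in \cite[Prop.~3.11]{APS1} and \cite{DR}, we compare $L$ with an operator on the line. Let $Z_u=(1-\rho(u))S_u$ and $T=\du+D_u+Z_u$, with domain $\cW$. The coefficient of $T$ is $\hat D_0$ for $u<0$, $D_u$ on $[0,1]$ and $\hat D_1$ for $u>1$. In the proof of Theorem \ref{main}, omit $D_0^{-1}$ from the choice of $c$ and replace the entry $0$ of $\Sigma$ by $Z_u$. Then $D_0$ and $D_1$ are replaced in $A$ and $B$ by the invertible operators $\hat D_0$ and $\hat D_1$. The operators $E_u$, $P_A$, $P_B$ do not change, and $V_u=C_u-A-E_u$ is still bounded and piecewise continuous. So $T$ is closed and Breuer-Fredholm, $T^*=-\du+D_u+Z_u$ on $\cW$, and
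\begin{equation}\label{indT}
\ind T=\spfl((D_u)_{u\in[0,1]})\ .
\end{equation}

\begin{prop}\label{fred}
The operator $L$ is closed and Breuer-Fredholm, and $L^*=L'$. The functions in $C^\infty([0,1],W)$ which satisfy the boundary conditions form a core for $L$.
\end{prop}

The last assertion identifies $L$ with the operator $(\du+D_u)^{APS}$ of \cite{AW}.

\begin{proof}
Put
$$\tilde T=\begin{pmatrix}0&T^*\\T&0\end{pmatrix}\ ,\qquad\tilde L=\begin{pmatrix}0&L'\\L&0\end{pmatrix}\ .$$
The first operator is selfadjoint, and integration by parts shows that the second is symmetric.

Let $\psi$ be smooth with $\psi(u)=1$ for $u\le0$ and $\psi(u)=0$ for $u\ge1$. For $Q=\psi(\du+\hat D_0)^{-1}+(1-\psi)(\du+\hat D_1)^{-1}$ the range of $TQ-1$ consists of functions supported in $[0,1]$. Doing the same for $T^*$, we get bounded operators $\tilde Q,Y$ with $\tilde T\tilde Q=1+\rho Y$. Taking adjoints gives $f=\tilde Q^*\tilde Tf-Y^*\rho f$ for $f\in\cW\oplus\cW$. Hence $g=(\tilde T\pm i\rho)f$ satisfies
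$$\|f\|\le\mathrm{const}\cdot(\|g\|+\|\rho f\|)\ ,\qquad \|\rho f\|^2=|\operatorname{Im}\langle g,f\rangle|\le\|g\|\,\|f\|\ .$$
So both operators $\tilde T\pm i\rho$ are bounded below. Being adjoint to each other, they are invertible.

If $g$ is supported in $[0,1]$, then $f=(\tilde T\pm i\rho)^{-1}g$ solves $\tilde Tf=0$ outside $[0,1]$. By Lemma \ref{const}(3) its restriction $\rho f$ lies in $\dom\tilde L$, and $(\tilde L\pm i)\rho f=g$. Thus $\tilde L$ is selfadjoint, with
$$(\tilde L\pm i)^{-1}=\rho(\tilde T\pm i\rho)^{-1}\rho=\rho(\du+\hat D_0)^{-1}X_\pm\,\rho\ .$$
Here $X_\pm=(\du+\hat D_0)(\tilde T\pm i\rho)^{-1}$ is in $M_2(\cM)$ by the closed graph theorem. By Lemma \ref{const}(2) the resolvents of $\tilde L$ are in $M_2(K(\rho\cM\rho))$. Hence $L$ is closed, $L^*=L'$, and $F_L$ is unitary modulo $K(\rho\cM\rho)$.

It remains to approximate $f\in\dom L$ by smooth functions. Writing $f=\psi f+(1-\psi)f$, we may assume that $f(1)=0$ or $f(0)=0$. In the first case let $p_r=1_{[-r,r]}(D_0)$, and in the second $p_r=1_{[-r,r]}(D_1)$. Then $p_rf$ satisfies both boundary conditions. It converges to $f$ in the graph norm, since $p_r\to1$ strongly on $H$ and on $W$. Finally $p_rf$ lies in $H^1([0,1],W)$, where it is a limit of smooth functions with the same boundary values.
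\end{proof}

\begin{theorem}\label{mainAPS}
Let $(D_u)_{u\in[0,1]}$ be as in Theorem \ref{main}, with arbitrary endpoints. Then
$$\ind\bigl((\du+D_u)^{APS}\bigr)=\spfl((D_u)_{u\in[0,1]})\ .$$
\end{theorem}

\begin{proof}
By Lemma \ref{const}(3) restriction to $[0,1]$ maps $\Ker T$ injectively into $\Ker L$. Conversely, continue $f\in\Ker L$ by $e^{u|\hat D_0|}f(0)$ for $u<0$ and by $e^{-(u-1)|\hat D_1|}f(1)$ for $u>1$. The result is continuous and square integrable and solves the equation on each of the three intervals. Integrating as in \eqref{weak} we find that it lies in $(\Ran T^*)^\perp=\Ker T$. Thus $\dim\Ker L=\dim\Ker T$. In the same way $\dim\Ker L'=\dim\Ker T^*$. Now Prop.~\ref{fred} and \eqref{indT} give the assertion.
\end{proof}

\end{document}
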